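# Direct Access in Constant Time on Sparse Databases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the answers to a first-order query on a sparse database can be used as if they were stored in an array. Given a database from a class with bounded expansion, we compute in linear time a data structure which returns the $j$-th answer, and the position of a given answer, in constant time. This settles a question of Kazana and Segoufin. The result extends to all nowhere dense classes, with almost linear preprocessing. It also holds for monadic second-order queries on classes of bounded treewidth, where the best known access time was logarithmic. The order of the answers is chosen by the algorithm. For the lexicographic order, constant access time after linear preprocessing is impossible, even on forests of stars.

## 1 Introduction

A query with $k$ free variables can have $n^k$ answers in a database with $n$ elements. A basic aim of database theory is to make these answers available without writing them all down. In *enumeration*, a preprocessing phase is followed by a phase which lists the answers one by one. In *direct access*, studied in this paper, the preprocessing fixes a numbering of the answers, and the user may then request the answer with any given number. Direct access is the more demanding task, as it yields both enumeration and uniform sampling.

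Consider for example the query
$$\varphi(x,y,z)=E(x,y)\land\neg\exists_u\,\big(E(y,u)\land E(u,z)\big).$$
In a planar graph it may have quadratically many answers. After linear preprocessing they can be counted, and enumerated with constant delay. Kazana and Segoufin [23] proved this for every first-order query and every class with *bounded expansion*. Such classes include the planar graphs, the classes of bounded degree, and the classes excluding a topological minor. In their conclusion they pose the following problem.

> Can the $j$-th answer to a first-order query be computed in constant time, after linear preprocessing, on every class with bounded expansion?

For classes of bounded degree this had been achieved by Bagan, Durand, Grandjean and Olive [4], for an order of the answers chosen by the algorithm.

An *index* for a finite set $X$ is a data structure which stores $|X|$ and evaluates in constant time both a bijection $\{0,\ldots,|X|-1\}\to X$ and its inverse. We call these two operations *access* and *ranking*. Our results are as follows.

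**(A) First-order queries on classes with bounded expansion.** An index for the answers to a fixed first-order query can be computed in linear time (Theorem 12). This answers the question above positively. The algorithm is deterministic, and all bounds hold in the worst case.

**(B) First-order queries on nowhere dense classes.** On the more general *nowhere dense* classes, an index can be computed in time $O(n^{1+\varepsilon})$, for every $\varepsilon>0$ (Theorem 12). The time needed for access and ranking does not depend on $\varepsilon$.

**(C) Monadic second-order queries on trees.** For a monadic second-order (MSO) query with free first-order variables, an index can be computed in linear time on every class of bounded treewidth (Theorem 8). This improves the access time $O(\log n)$ obtained by Bagan [3].

**(D) Sampling, joins, and the lexicographic order.** In all these settings, a uniformly random answer can be drawn in constant expected time. As a by-product, we reduce the access time for free-connex conjunctive queries from logarithmic to constant. We also show that the question of Kazana and Segoufin has a negative answer if the lexicographic order is prescribed.

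**(E) Two tools.** The first tool is a data structure which numbers the contents of every interval of a weighted list (Theorem 5). It avoids a search among prefix sums by using a different numbering for each interval. The second is a decomposition of the answers to a first-order query on a nowhere dense class into $O(n^\varepsilon)$ *disjoint* parts, each defined in a forest of bounded depth (Theorem 11).

**Summary and organization.** Section 3 presents the first tool, and Section 4 derives (C) from it. Section 5 combines (C) with the second tool to obtain (A) and (B). Section 6 contains (D). The statement marked (∗) is proved in the appendix.

**Background and related work.** First-order model checking takes linear time on classes with bounded expansion [13], and almost linear time on nowhere dense classes [19]. For the latter, Schweikardt, Segoufin and Vigny [30] obtained constant-time testing and constant-delay enumeration, and Grohe and Schweikardt [20] obtained counting. Recently, van Bergerem and Schweikardt [5] showed how to count the extensions of a given partial answer in constant time. These counting algorithms use inclusion–exclusion, which gives the size of a set but no numbering of it.

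On classes with bounded expansion, quantifier elimination and low treedepth colorings reduce first-order queries to queries on forests of bounded depth; see [13, 23, 31]. Together with [3], this gives logarithmic access time. Toruńczyk [31] carries out the reduction without subtraction. He splits the answers into disjoint cases according to their colors, and handles distinctness conditions by permanents, computed by distributing the variables between two halves of the input. We use both of these techniques. The extension to nowhere dense classes needs a different argument, as this form of quantifier elimination is not available there.

Lexicographic access is known with logarithmic access time for MSO queries on strings [8, 25]. For free-connex conjunctive queries, logarithmic access time in a suitable order was obtained in [9, 10]. Constant-time *sampling* from a weighted list goes back to Walker [32], and was extended to intervals by Afshani and Wei [1]. Theorem 5 is a deterministic, bijective counterpart of the latter result. Further ingredients are credited where they are used.

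## 2 Preliminaries

We write $[k]$ for $\{1,\ldots,k\}$ and $[p,q)$ for $\{p,\ldots,q-1\}$.

### Structures and the model of computation

A database is a structure $\mathcal A$ over a fixed finite relational signature, with domain $V=[0,n)$. Its *Gaifman graph* $G$ joins two distinct elements when they occur in a common tuple. Properties of graph classes are applied to classes of structures through their Gaifman graphs. The set of answers to $\varphi(x_1,\ldots,x_k)$ is denoted $\varphi(\mathcal A)$, and we assume $k\ge1$. The query and the class are fixed, and hidden constants may depend on them.

We use a RAM with words of $\Theta(\log n)$ bits. Arithmetic, bitwise operations and the integer logarithm take constant time on numbers of $O(\log n)$ bits. By [18], these operations can be simulated using addition alone after $O(n)$ preprocessing, so our linear bounds also hold in the model of [23].

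**Fact 1** ([16, 28]). *A set of $O(\log n)$ integers, each of $O(\log n)$ bits, can be preprocessed in time linear in its size so that the predecessor of a given integer in the set is found in constant time.*

Indexes for $X$ and $Y$ give an index for $X\times Y$, by division with remainder. They also give one for a disjoint union $X\sqcup Y$, by adding an offset, provided that in ranking we can tell which part contains the given element.

### Sparse graph classes

A *depth-$r$ minor* of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. A class has *bounded expansion* if for each $r$ the depth-$r$ minors of its members have bounded average degree. It is *nowhere dense* if for each $r$ these minors omit some clique. We use two consequences of these definitions.

Given a linear order on $V$, let $\mathrm{WReach}_r[v]$ be the set of vertices $w$ such that some path of length at most $r$ from $v$ to $w$ has $w$ as its least vertex.

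**Fact 2** ([19, Section 6] and [12]). *Fix a nowhere dense class, $r\in\mathbb N$ and $\varepsilon>0$. Given a graph from the class, one can compute in time $O(n^{1+\varepsilon})$ an order in which all sets $\mathrm{WReach}_r[v]$ have size $O(n^\varepsilon)$. For classes with bounded expansion this holds with $\varepsilon=0$.*

**Fact 3** (uniform quasi-wideness, see [26]). *For every nowhere dense class and every $d$ there is $s$ such that for every $t$ there is $N$ with the following property. If $X$ is a set of at least $N$ vertices of a graph $G$ from the class, then there are a set $Z$ of at most $s$ vertices and $t$ vertices in $X\setminus Z$ which are pairwise at distance greater than $d$ in $G-Z$.*

### Testing answers

**Fact 4** ([23, 30]). *Fix a nowhere dense class of structures, a first-order formula $\varphi$ and $\varepsilon>0$. After preprocessing a structure from the class in time $O(n^{1+\varepsilon})$, one can test in constant time whether a given tuple satisfies $\varphi$. For classes with bounded expansion this holds with $\varepsilon=0$.*

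The proof in [30] relies on a normal form from [20], whose proof was corrected in [21]; see also [5, Theorem 1].

## 3 Numbering weighted intervals

We first explain where intervals come from. Suppose that elements are divided into $m$ groups, and we wish to number the triples consisting of a red, a green and a blue element from three distinct groups. Their number is the permanent of a $3\times m$ matrix.

Place the groups at the leaves of a binary tree. Descending this tree one level at a time gives logarithmic access time. We would rather jump directly to the lowest common ancestor of the triple. There the triple splits into a single element and a pair, and we jump again, to the lowest common ancestor of the pair. Each jump selects a node from a subtree, where nodes are weighted by numbers of tuples. In preorder, a subtree is an interval.

Let $w_0,\ldots,w_{m-1}$ be nonnegative integers, where $m$ and all $w_i$ are at most $n^{O(1)}$. For $J\subseteq[0,m)$ put
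$$\mathrm{slots}(J)=\{(i,t) : i\in J,\ 0\le t<w_i\}.$$

**Theorem 5.** *In time $O(m)$ one can compute a data structure which provides an index for $\mathrm{slots}(J)$, for every interval $J\subseteq[0,m)$. The interval is specified by its endpoints, together with each request.*

We prove this in cases of increasing generality. The size of $\mathrm{slots}(J)$ is always available from a table of prefix sums.

### Short lists

**Lemma 6.** *If $m=O(\log n)$, then Theorem 5 holds with the slots of each interval numbered from left to right.*

*Proof.* Ranking adds $t$ to a difference of two prefix sums. For access, apply Fact 1 to the starting positions of the items of positive weight. ∎

### Whole lists

The next lemma groups weights by their logarithms, as is common in sampling algorithms [24].

**Lemma 7.** *An index for $\mathrm{slots}([0,m))$ can be computed in time $O(m)$.*

*Proof.* Discard the items of weight zero, and group the others by $h=\lfloor\log_2 w_i\rfloor$. This takes time $O(m)$, using an array of $O(\log n)$ buckets which is shared by all applications of the lemma. Number the slots group by group, and within a group item by item. Storing the starting position of every item gives ranking.

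For access, Lemma 6 applied to the total weights of the nonempty groups gives a group and a position $j$ in it. Suppose this group has exponent $h$ and $s$ items. Its weight is less than $2^{h+1}s$. For each of the at most $2s$ multiples of $2^h$ below its weight, store the item containing that position. Every item in the group has weight at least $2^h$. Hence $j$ lies in the item stored for $2^h\lfloor j/2^h\rfloor$, or in the next one. ∎

### Arbitrary intervals

*Proof of Theorem 5.* Cut the list into $M$ consecutive blocks of at most $\lceil\log_2 n\rceil$ items, all but the last one full. Then $M(1+\log M)=O(m)$. Apply Lemma 6 to every block. An interval either lies in one block, or is the disjoint union of a suffix of a block, an interval of whole blocks, and a prefix of a block. So it suffices to index all intervals of the list of block weights, in time $O(M(1+\log M))$.

Call a subinterval of $[0,M)$ *dyadic* if its length is a power of two which divides its left endpoint. Apply Lemma 7 to every dyadic interval. Their total length is $O(M(1+\log M))$.

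For $p\ge1$ let $\mathrm{low}(p)$ be the largest power of two dividing $p$. The *right chain* of $p$ consists of $[p,p+\mathrm{low}(p))$ followed by the right chain of $p+\mathrm{low}(p)$; it stops before the first interval not contained in $[0,M)$. The *left chain* of $q\ge 1$ consists of $[q-\mathrm{low}(q),q)$ followed by the left chain of $q-\mathrm{low}(q)$; it stops at $0$.

Each chain consists of dyadic intervals of increasing lengths, so it has $O(1+\log M)$ members. For each chain, apply Lemma 6 to the weights of its members and Fact 1 to their endpoints. This gives an index for the union of any initial part of the chain. Access first selects a member by its weight, ranking first selects it by its endpoints, and both continue in the index of that member.

Now consider $[p,q)$ with $0\le p<q\le M$. Let $z$ be the unique number in $\{p,\ldots,q\}$ divisible by the highest power of two. If $p=0$ then $z=0$. Otherwise $z$ is obtained from $q$ by clearing all bits below the highest bit in which $q$ and $p-1$ differ.

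If $p\le x<z$, then $z$ is a multiple of $\mathrm{low}(x)$, so $x+\mathrm{low}(x)\le z$. Similarly, $z<x\le q$ implies $x-\mathrm{low}(x)\ge z$. Thus $[p,z)$ is the union of an initial part of the right chain of $p$, and $[z,q)$ is the union of an initial part of the left chain of $q$. Either part may be empty. The two indexes together give an index for $[p,q)$. ∎

## 4 Monadic second-order queries on trees

We now carry out the jumps described in Section 3 for an arbitrary tree automaton.

**Theorem 8.** *Fix a class of structures of bounded treewidth and an MSO formula $\varphi(x_1,\ldots,x_k)$ whose free variables are first-order. Given a structure $\mathcal A$ from the class, an index for $\varphi(\mathcal A)$ can be computed in linear time.*

We use the standard translation to automata [2, 6, 15]. In linear time it produces a labelled tree $T$, in which every inner node has two children, and identifies the elements of $\mathcal A$ with distinct leaves of $T$. A fixed deterministic bottom-up automaton accepts a placement of the variables on leaves if and only if this placement is an answer. The state at a leaf depends on its label and on the variables placed there. The state at an inner node $v$ is $\delta_v(q_0,q_1)$, where $q_0,q_1$ are the states at its children and $\delta_v$ depends only on the label of $v$. Let $Q$ be the set of states.

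For a node $v$, a state $q$ and a nonempty set $I\subseteq[k]$, let $\mathrm{Sol}(v,I,q)$ be the set of placements of the variables in $I$ on leaves below $v$ which produce the state $q$ at $v$. Let $\mathrm{Top}(v,I,q)$ consist of those among them whose leaves have $v$ as their lowest common ancestor. Let $e(v)$ be the state at $v$ when no variable is placed below $v$.

Runs of a deterministic automaton can merge but never split, a fact exploited also in [7]. We record them in a forest $F$ whose nodes are the pairs $(v,q)$. If $v$ is the left child of $u$ and has sibling $v'$, then the parent of $(v,q)$ is $(u,\delta_u(q,e(v')))$. Right children are treated symmetrically. Every node counts as its own ancestor and descendant.

**Lemma 9.** *For every $v,q$ and nonempty $I$,*
$$\mathrm{Sol}(v,I,q)=\bigsqcup_{(u,q')}\mathrm{Top}(u,I,q'),\tag{1}$$
*where $(u,q')$ ranges over the descendants of $(v,q)$ in $F$. If $v$ has children $v_0,v_1$, then*
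$$\mathrm{Top}(v,I,q)=\bigsqcup\ \mathrm{Sol}(v_0,I_0,q_0)\times\mathrm{Sol}(v_1,I_1,q_1),\tag{2}$$
*where the union ranges over ordered partitions of $I$ into nonempty sets $I_0,I_1$, and states with $\delta_v(q_0,q_1)=q$.*

*Proof.* A placement determines its lowest common ancestor $u$ and the state $q'$ at $u$. No subtree hanging off the path from $u$ to $v$ contains a variable. So the states along this path are given by the ancestors of $(u,q')$ in $F$, which proves (1). A placement has the inner node $v$ as its lowest common ancestor exactly when it uses both subtrees of $v$. It then determines $I_0,I_1,q_0,q_1$, which proves (2). ∎

*Proof of Theorem 8.* List the nodes of $F$ in preorder, so that the descendants of each node form an interval. Process the nonempty sets $I$ in order of size.

For a leaf $v$, the set $\mathrm{Top}(v,I,q)$ has at most one element and is computed directly. For an inner node, its size is given by (2), which has constantly many terms and involves only smaller sets of variables. Apply Theorem 5 to the list of nodes of $F$, with weights $|\mathrm{Top}(v,I,q)|\le|T|^k$. By (1), this also gives the sizes of all sets $\mathrm{Sol}(v,I,q)$. The total time is linear.

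To access an element of $\mathrm{Sol}(v,I,q)$, use Theorem 5 to obtain a pair $(u,q')$ and a position in $\mathrm{Top}(u,I,q')$. If $u$ is a leaf, we are done. Otherwise select a term of (2), divide with remainder, and recurse into its two factors. Each such step splits $I$, so there are at most $2k-1$ calls.

For ranking, preprocess $T$ for lowest common ancestor queries [22]. Given $v$, $I$ and a placement of $I$ below $v$, we compute its state $q$ at $v$ and its position in $\mathrm{Sol}(v,I,q)$. First find its lowest common ancestor $u$. If $u$ is a leaf, the state $q'$ at $u$ is immediate and the position in $\mathrm{Top}(u,I,q')$ is $0$. Otherwise split the placement between the children of $u$ and recurse; by (2), the results determine $q'$ and the position. Next, find by $|Q|$ interval tests the state $q$ such that $(v,q)$ is an ancestor of $(u,q')$ in $F$. Ranking in Theorem 5 then gives the position in $\mathrm{Sol}(v,I,q)$.

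Finally, $\varphi(\mathcal A)$ is the disjoint union of the sets $\mathrm{Sol}(\mathrm{root},[k],q)$ over the accepting states $q$. ∎

## 5 First-order queries on sparse structures

We reduce first-order queries on sparse structures to queries on forests. A *labelled forest* is a rooted forest, viewed as a structure with the parent relation and unary predicates.

**Example 10.** Consider the query $x\ne y\land\neg E(x,y)$ on a class of graphs with bounded expansion. The vertices can be properly colored with constantly many colors so that any two color classes induce a forest of stars [26]. Fixing the colors of $x$ and $y$ splits the answers into disjoint parts, each defined in such a forest.

Now consider the query "$x$ and $y$ have no common neighbor" on a nowhere dense class. The number of colors is unbounded, and a common neighbor may have any color. No bounded set of colors fixed in advance accounts for all possible witnesses. We will instead find, for each pair, a bounded set of vertices which meets all short paths between them.

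**Theorem 11 (∗).** *Fix a nowhere dense class $\mathcal C$ of structures and a first-order formula $\varphi(x_1,\ldots,x_k)$. There are a number $p$, a finite set of labels and a finite set $\Psi$ of first-order formulas such that the following holds for every $\varepsilon>0$.*

*Given $\mathcal A\in\mathcal C$, one can compute in time $O(n^{1+\varepsilon})$ a list of $O(n^\varepsilon)$ pairs $(F_t,\psi_t)$. Here $F_t$ is a labelled forest of depth at most $p$ whose nodes are elements of $\mathcal A$, each $\psi_t$ belongs to $\Psi$, and*
$$\varphi(\mathcal A)=\bigsqcup_t\psi_t(F_t).$$
*One also obtains a data structure which, given a tuple $\bar a$, finds $t$ with $\bar a\in\psi_t(F_t)$ or reports that there is none, in constant time independent of $\varepsilon$. If $\mathcal C$ has bounded expansion, all this holds with $\varepsilon=0$.*

*Proof sketch.* Think of the entries of a tuple as players who exchange short messages.

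**Step 1.** In a bounded number of rounds, the players agree on a bounded set of vertices which separates them into two groups. Each message either has $O(n^\varepsilon)$ possible values, or tells whether two players weakly reach the same vertex of a given color.

**Step 2.** By locality, the formula decomposes into formulas about the two groups. Induction on the number of players gives a protocol which evaluates $\varphi$. Its accepting transcripts partition $\varphi(\mathcal A)$.

**Step 3.** One transcript mentions only a bounded number of colors. The vertices of these colors form a forest of bounded depth, in which the transcript is definable. ∎

Our main result follows.

**Theorem 12.** *Fix a first-order formula $\varphi$ and a class $\mathcal C$ of structures. Given $\mathcal A\in\mathcal C$ with $n$ elements, an index for $\varphi(\mathcal A)$ can be computed*

1. *in time $O(n)$, if $\mathcal C$ has bounded expansion;*
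2. *in time $O(n^{1+\varepsilon})$ for every fixed $\varepsilon>0$, if $\mathcal C$ is nowhere dense.*

*The time for access and ranking depends only on $\varphi$ and $\mathcal C$.*

*Proof.* Apply Theorem 11. By Theorem 8, each set $\psi_t(F_t)$ can be indexed in time $O(n)$. Apply Lemma 7 to the sizes of these sets. Access selects $t$ and a position in $\psi_t(F_t)$, and then uses the index of that set. Ranking finds $t$ by the last part of Theorem 11 and inverts these two steps. ∎

## 6 Sampling, joins, and the lexicographic order

### Sampling

A uniformly random position can be drawn from random words in constant expected time, by rejection. This gives the following.

**Corollary 13.** *After the preprocessing of Theorem 8 or Theorem 12, if there is at least one answer, independent and exactly uniform answers can be drawn in constant expected time each.*

### Conjunctive queries

Lemma 7 alone suffices for acyclic joins, with no assumption on the database.

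**Proposition 14.** *For every fixed free-connex acyclic conjunctive query, the $j$-th answer in a suitable order can be computed in constant time after linear preprocessing.*

*Proof.* In linear time we may pass to an acyclic query without projections which has the same answers [10, Section 4]. Fix a rooted join tree. For a tuple $t$ of the relation of an atom, let $X(t)$ be the set of assignments which extend $t$ and satisfy the atoms in the subtree of that atom.

By radix sort, group the tuples of each atom by their values on the variables shared with the parent, and link each tuple to the matching group of each child. The tuples of the root form a single group. By the join tree property, $X(t)$ is the product, over the children, of the disjoint union of the sets $X(t')$ for $t'$ in the matching group. Compute the sizes bottom-up and apply Lemma 7 to every group. An access visits each atom once. ∎

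### The lexicographic order

The freedom to choose the order cannot be removed from Theorem 8 or from the first part of Theorem 12. Below, the lexicographic order is induced by the given order of the domain.

**Proposition 15.** *There is a first-order query on labelled forests of stars for which every data structure of $n(\log n)^{O(1)}$ words needs time $\Omega(\log\log n)$ to return the $j$-th answer in lexicographic order.*

*Proof.* Pătraşcu and Thorup [27] proved that predecessor search among $m$ keys from $[0,m^2)$ needs $\Omega(\log\log m)$ cell probes, when $m(\log m)^{O(1)}$ words of $O(\log m)$ bits are used. We may assume that the keys are $0=t_0<\cdots<t_{m-1}$. Put $t_m=m^2$ and $b=\lfloor\sqrt m\rfloor+1$, and write
$$t_{i+1}-t_i=\sum_{e=0}^{3}d_{i,e}\,b^e,\qquad 0\le d_{i,e}<b.$$

For each $d\in[0,b)$ create a star with $d$ leaves labelled $Y$. Add $b$ isolated vertices labelled $Z$. For each pair $(i,e)$, attach a further leaf labelled $X_e$ to the star numbered $d_{i,e}$, and let this leaf be the element $4i+e$ of the domain. The forest has $\Theta(m)$ vertices.

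The query $\varphi(x,y,z_1,z_2,z_3)$ says that for some $e\in\{0,1,2,3\}$:

- $x$ has label $X_e$, and $y$ is a sibling of $x$ with label $Y$;
- $z_1,\ldots,z_e$ have label $Z$, and the remaining $z$-variables equal $x$.

Exactly $d_{i,e}b^e$ answers begin with $4i+e$. Hence the first coordinate of the answer in position $j$ reveals the $i$ with $t_i\le j<t_{i+1}$. An array of the keys then gives the predecessor of $j$. ∎

## 7 Conclusion

On classes with bounded expansion, the answers to a first-order query can be numbered in linear time so that access and ranking take constant time. With the lexicographic order this is impossible. Together these results settle both readings of the question in [23], and the positive one extends to nowhere dense classes with almost linear preprocessing.

Two problems remain. The first is *grouped* access: given $\bar a$ and $j$, return the $j$-th tuple $\bar b$ satisfying $\varphi(\bar a,\bar b)$. On nowhere dense classes, the number of such tuples is available in constant time [5]. Our method would have to choose among unboundedly many forests, with weights depending on $\bar a$. The second problem is to determine the exact cost of lexicographic access on classes with bounded expansion.

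## A Proof of Theorem 11

### A.1 Proof outline

Section A.2 shows how a formula decomposes along a separator, and Section A.3 precomputes the separators. Section A.4 builds the protocol, and Section A.5 turns its transcripts into forests.

**Orders and colors.** We use two constants $\sigma\ge1$ and $R\ge2\sigma$, fixed in Section A.5. Order $V$ by Fact 2 for radius $R$, and put
$$c=\max_v|\mathrm{WReach}_R[v]|,\qquad W[v]=\mathrm{WReach}_\sigma[v].$$
A quantity is *bounded* if it is bounded independently of $\mathcal A$, the order, and $R$. A computation is *fast* if it takes time $O(c^{e}n)$ for a bounded exponent $e$.

The sets $\mathrm{WReach}_R[v]$ and $W[v]$ can be computed fast. For each $w$, run a breadth-first search of the relevant depth from $w$ through the vertices $\ge w$. Every scanned edge has its larger endpoint among the vertices reached, and every vertex has fewer than $c$ smaller neighbors. So a search reaching a set $B$ takes time $O(c|B|)$, and these sets have total size at most $cn$.

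Greedily compute a coloring $\chi\colon V\to[c]$ such that $\chi(w)\neq\chi(v)$ whenever $w\in\mathrm{WReach}_R[v]\setminus\{v\}$. If $w<w'$ both belong to $W[v]$, then joining the two witnessing paths shows that $w\in\mathrm{WReach}_{2\sigma}[w']$. Hence $\chi$ is injective on each set $W[v]$.

Let $f_\gamma(v)$ be the vertex of color $\gamma$ in $W[v]$, if there is one. Write $a\sim_\gamma b$ if $f_\gamma(a)$ and $f_\gamma(b)$ are both defined and equal.

### A.2 Separators and formulas

A tuple $\bar s$ *$r$-separates* $\bar a$ from $\bar b$ if every path of length at most $r$ in $G$, from an entry of $\bar a$ to an entry of $\bar b$, contains an entry of $\bar s$. Endpoints count as vertices of the path. The following is a form of a lemma from [29]. We will need that $r$ does not depend on the length of $\bar z$.

**Lemma 16.** *For every $q$ there is $r\ge1$ with the following property. For each formula $\varphi(\bar x,\bar y,\bar z)$ of quantifier rank at most $q$, there is a Boolean combination of formulas of the forms $\alpha(\bar x,\bar z)$ and $\beta(\bar y,\bar z)$ which agrees with $\varphi$ on $(\bar a,\bar b,\bar s)$, in any structure, whenever $\bar s$ $r$-separates $\bar a$ from $\bar b$.*

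*Proof.* Equalities between a variable of $\bar x\bar y$ and a variable of $\bar z$ have the permitted form. Distinguish cases according to them, and substitute variables of $\bar z$ for the variables equal to them. If no variable of $\bar x$ remains, or none of $\bar y$, we are done. So we may assume that $\bar a$ and $\bar b$ are nonempty and avoid the set $S$ of entries of $\bar s$.

Define a structure $\mathcal A'$ with domain $V\setminus S$. For each relation of $\mathcal A$, and each way of filling some (possibly none) of its positions with entries of $\bar s$, it has the resulting relation on the other positions. Atoms involving only $\bar z$ are fixed by a further case distinction. The Gaifman graph of $\mathcal A'$ is a subgraph of $G-S$.

Split each quantifier into a quantifier over $V\setminus S$ and the finitely many substitutions of variables of $\bar z$. This translates $\varphi$ into a formula $\varphi'(\bar x,\bar y)$ over $\mathcal A'$, of quantifier rank at most $q$.

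By Gaifman's theorem [17], $\varphi'$ is a Boolean combination of sentences and of formulas evaluated in the $7^q$-neighborhood of $\bar a\bar b$. Take $r=2\cdot7^q+1$. In $\mathcal A'$ the $7^q$-neighborhoods of $\bar a$ and $\bar b$ are then disjoint and nonadjacent. By the Feferman–Vaught theorem for disjoint unions [14], each local formula is therefore equivalent to a Boolean combination of formulas in $\bar x$ alone and in $\bar y$ alone. Every formula over $\mathcal A'$ translates back to a formula over $\mathcal A$ with parameters $\bar z$. ∎

### A.3 Regions

The construction below follows the neighborhood covers and the splitter strategy of [19]. Related trees appear in [5, 11].

Fix $\rho\ge1$ and assume $\sigma\ge2\rho$. We define a rooted tree of *regions*. A region $u$ has a *ball* $B_u$, a *separator* $S_u$ and a *core* $K_u$, all subsets of $V$. Put $X_u=B_u\setminus S_u$. At the root, $B_u=K_u=V$ and $S_u=\emptyset$.

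For every $m\in X_u$, the region $u$ has a child $u'$ with *center* $m$, defined as follows.

- $B_{u'}$ is the set of vertices within distance $2\rho$ of $m$ in the graph induced by $\{v\in X_u: v\ge m\}$. We keep a breadth-first search tree $T_{u'}$ of this ball, rooted at $m$.
- $K_{u'}$ is the set of $v\in K_u\cap X_u$ such that $m$ is the least vertex within distance $\rho$ of $v$ in $G[X_u]$.
- $S_{u'}$ consists of $S_u$ and, for each non-root ancestor $w$ of $u'$, the vertices of the path in $T_w$ from $m$ to the center of $w$. Taking $w=u'$ shows that $m\in S_{u'}$.

These paths exist because $X_{u'}\subseteq B_{u'}\subseteq X_u\subseteq B_u$. For $v\notin S_u$ define
$$d_{u'}(v)=\min\big(\rho+1,\ \mathrm{dist}_{G-S_u}(v,K_{u'})\big).$$

**Lemma 17.** *The depth of the tree of regions is at most a number $\ell$ depending only on $\mathcal C$ and $\rho$. Hence every separator has at most $M=\ell^2(2\rho+1)$ vertices.*

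*Proof.* Consider a branch $u_0,u_1,\ldots,u_t$ with centers $m_1,\ldots,m_t$. The centers are distinct, since $m_i\in S_{u_i}$ and later centers lie in $X_{u_i}$.

For $i<j$ let $P_{ij}$ be the path from $m_j$ to $m_i$ in $T_{u_i}$. It has length at most $2\rho$, and lies both in $X_{u_{i-1}}$ and in $S_{u_j}$. If $i<j<i'<j'$, then $P_{i'j'}$ lies in $X_{u_j}$, so it is disjoint from $P_{ij}$.

Let $s$ be given by Fact 3 for distance $2\rho$. If $t$ is large enough, there are a set $Z$ of at most $s$ vertices and $2s+2$ centers which are pairwise at distance greater than $2\rho$ in $G-Z$. Pairing these centers consecutively gives $s+1$ disjoint paths $P_{ij}$. One of them avoids $Z$, a contradiction. ∎

The *address* of a region is the sequence of colors of the centers on the branch leading to it.

**Lemma 18.** *The following hold.*

1. *The center of a non-root region $u$ belongs to $W[v]$ for all $v\in B_u$. For each address $\alpha$ and vertex $v$, at most one region with address $\alpha$ has $v$ in its ball. We denote it by $u_\alpha(v)$, if it exists.*
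2. *Each $v\in K_u\cap X_u$ belongs to $K_{u'}$ for exactly one child $u'$ of $u$. All vertices within distance $\rho$ of $v$ in $G-S_u$ belong to $B_{u'}$. In particular, $d_{u'}$ equals $\rho+1$ outside $B_{u'}$.*
3. *All regions, and the functions $d_u$ restricted to $B_u$, can be computed fast and stored in arrays indexed by addresses and vertices.*

*Proof.* (1) The first claim follows from the definition of the ball and from $\sigma\ge2\rho$. The second follows by induction on the length of $\alpha$, since balls are nested and $\chi$ is injective on $W[v]$.

(2) The child $u'$ exists and is unique by the definition of cores. Let $N_u(v)$ be the set of vertices within distance $\rho$ of $v$ in $G-S_u$. We prove by induction that $N_u(v)\subseteq X_u$ for $v\in K_u\cap X_u$, and obtain the claim along the way. At the root this is trivial.

Assume it for $u$. Then $N_u(v)$ is also the $\rho$-neighborhood of $v$ in $G[X_u]$, so its least vertex is the center $m$ of $u'$. Every vertex of $N_u(v)$ is joined to $m$, through $v$, by a walk of length at most $2\rho$ inside $N_u(v)$. Hence $N_u(v)\subseteq B_{u'}$. If moreover $v\in X_{u'}$, then $N_{u'}(v)\subseteq B_{u'}\setminus S_{u'}=X_{u'}$, which completes the induction.

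(3) There are at most $(\ell+1)c^\ell$ addresses. By (1), the balls have total size at most $(\ell+1)c^\ell n$, and every ball is nonempty. The graph $G[X_u]$ is built in time $O(c|X_u|)$ by scanning smaller neighbors. As in Section A.1, the search defining a child $u'$ takes time $O(c|B_{u'}|)$.

The cores of all children of $u$ are found by $\rho$ rounds of passing minima along the edges of $G[X_u]$. The separators are read from the stored search trees. By (2), the function $d_{u'}$ is computed by a search from $K_{u'}$ inside $G[B_{u'}]$. ∎

### A.4 Protocols

A *protocol* for $k$-tuples is a rooted tree which routes every tuple $\bar a\in V^k$ from the root to a leaf. Its inner nodes are of two kinds.

- An *announcement* holds an index $i$ and an array $g$ indexed by $V$, with values in a set of size $O(c)$. It has one child for each value, and $\bar a$ moves to the child $g(a_i)$.
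- A *comparison* holds indices $i,j$ and a color $\gamma$. It has two children, and $\bar a$ moves according to whether $a_i\sim_\gamma a_j$.

A protocol of bounded depth has $O(c^{e})$ nodes for a bounded $e$, and routes a tuple in constant time.

**Lemma 19.** *Let $k\ge2$, $r\ge1$ and $\rho=(k-1)r$. Assume $\sigma\ge2\rho$, and let $M$ be as in Lemma 17. One can compute fast a protocol of bounded depth, each of whose leaves carries a partition of $[k]$ into nonempty sets $I,J$ and an array $h\colon V\to V^M$, with the following property. If $\bar a$ reaches that leaf, then $h(a_1)=\cdots=h(a_k)$, and this tuple $r$-separates $\bar a_I$ from $\bar a_J$.*

*Proof.* The protocol proceeds in rounds. At the start of a round, the current node of the protocol determines an address $\alpha$. We maintain the invariant that for every tuple $\bar a$ reaching this node there is a region $u$ with address $\alpha$ such that
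$$a_1,\ldots,a_k\in X_u\qquad\text{and}\qquad a_1\in K_u.$$
In particular, $u=u_\alpha(a_i)$ for every $i$. Initially $\alpha$ is empty. Let $u'$ be the child of $u$ with $a_1\in K_{u'}$. A round consists of four steps.

*Step 1.* The entry $a_1$ announces the color $\gamma$ of the center of $u'$. This is a function of $a_1$ and $\alpha$. By Lemma 18, the center is $f_\gamma(a_1)$.

*Step 2.* We determine the numbers $d_i=d_{u'}(a_i)$. We have $d_1=0$. For each $i\ge2$, test whether $a_1\sim_\gamma a_i$.

If the test fails, then $a_i\notin B_{u'}$ by Lemma 18(1), so $d_i=\rho+1$.

If it succeeds, then $a_i$ announces $d_w(a_i)$ for $w=u_{\alpha\gamma}(a_i)$, or $\rho+1$ if there is no such region. When $w$ exists, its parent is $u_\alpha(a_i)=u$ and its center is $f_\gamma(a_i)=f_\gamma(a_1)$, so $w=u'$. When it does not exist, $a_i\notin B_{u'}$. In both cases the announced value is $d_i$.

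*Step 3.* Suppose that some $d_i$ equals $\rho+1=(k-1)r+1$. Since $d_1=0$, two consecutive terms of the sorted sequence $d_1,\ldots,d_k$ differ by more than $r$. Let $I$ and $J$ be the sets of indices below and above this gap.

The function $d_{u'}$ changes by at most one along each edge of $G-S_u$. Hence every path of length at most $r$ from $\bar a_I$ to $\bar a_J$ meets $S_u$. The protocol stops, with $h(v)$ listing the separator of $u_\alpha(v)$.

*Step 4.* Otherwise all entries lie in $B_{u'}$, so $u_{\alpha\gamma}(a_i)=u'$ for every $i$. Each entry announces whether it belongs to $S_{u'}$.

If some $a_i$ does, then every path starting at $a_i$ meets $S_{u'}$. The protocol stops with $I=\{i\}$ and $J=[k]\setminus I$, and with $h(v)$ listing the separator of $u_{\alpha\gamma}(v)$. If none does, the invariant holds for $u'$, and the next round starts with address $\alpha\gamma$.

Separators are listed in increasing order and padded to length $M$ with a fixed vertex. Padding preserves separation. By Lemma 17, every tuple stops within $\ell$ rounds, so we cut the protocol there. Array entries and leaves which are used by no tuple are filled arbitrarily. Lemma 18(3) provides all the arrays. ∎

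We now evaluate formulas. To make the induction work, we allow parameters which each entry of the tuple can determine by itself.

**Lemma 20.** *For every formula $\varphi(x_1,\ldots,x_k,\bar z)$ with $k\ge1$ there are a number $\sigma_0$ and a finite set $\Phi$ of formulas, depending only on $\varphi$ and $\mathcal C$, with the following property.*

*Assume that $\sigma\ge\sigma_0$ and that the formulas in $\Phi$ can be tested in $\mathcal A$ in constant time. Given an array $h\colon V\to V^{|\bar z|}$, one can compute fast a protocol of bounded depth whose leaves are labelled true or false. Every tuple $\bar a$ with $h(a_1)=\cdots=h(a_k)$ reaches a leaf labelled with the truth value of $\varphi(\bar a,h(a_1))$.*

*Proof.* We use induction on $k$. For $k=1$ take $\Phi=\{\varphi\}$, and let $a_1$ announce the truth value of $\varphi(a_1,h(a_1))$.

Let $k\ge2$. Choose $r$ by Lemma 16 for the quantifier rank of $\varphi$, and start with the protocol of Lemma 19. Consider one of its leaves, with partition $I,J$ and array $h'\colon V\to V^M$. Let $h^+(v)$ be the concatenation of $h(v)$ and $h'(v)$. If a tuple $\bar a$ as in the statement reaches this leaf, then $h^+$ has the same value on all its entries, and this value $r$-separates $\bar a_I$ from $\bar a_J$.

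Add $M$ unused variables $\bar z'$ to $\varphi$. This does not change its quantifier rank. By Lemma 16, the required truth value is a fixed Boolean combination of formulas with free variables $\bar x_I\bar z\bar z'$ or $\bar x_J\bar z\bar z'$, where $\bar z\bar z'$ is interpreted as $h^+(a_1)$.

Both $I$ and $J$ have fewer than $k$ elements. Apply the inductive hypothesis to each of these formulas, with the array $h^+$. Append the resulting protocols one after another, and label each final leaf with the value of the Boolean combination.

The formulas used depend only on $\varphi$, $M$ and the partition, so there are boundedly many of them. Let $\Phi$ be the union of their sets of formulas. Let $\sigma_0$ be the maximum of $2(k-1)r$ and their thresholds. The depth is bounded, and the construction consists of polynomially many in $c$ fast computations, so it is fast. ∎

### A.5 From protocols to forests

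Apply Lemma 20 to the formula $\varphi$ of Theorem 11, with $\bar z$ empty. Put $\sigma=\max(1,\sigma_0)$, and let $D$ bound the depth of the protocol. Since $D$ does not depend on $R$, we may now fix
$$p=k+D,\qquad R=2^p\sigma.$$

The next lemma is the passage from weak reachability to low treedepth colorings due to Zhu [33], in the form we need.

**Lemma 21.** *For a set $\Gamma$ of at most $p$ colors, one can compute fast a rooted forest of depth at most $p$ on the vertex set $Y=\chi^{-1}(\Gamma)$ with the following property. For all $v\in Y$ and $\gamma\in\Gamma$, if $f_\gamma(v)$ is defined, then it is the unique ancestor of $v$ of color $\gamma$.*

*Proof.* Let $H$ be the graph on $Y$ which joins each $v$ to the other vertices of $W[v]\cap Y$. It has at most $cn$ edges.

Consider a path in $H$ with at most $2^p$ vertices and with least vertex $m$. Each of its edges expands to a path in $G$ of length at most $\sigma$ through vertices $\ge m$. Hence $m\in\mathrm{WReach}_R[v]$ for every $v$ on the path, and the color of $m$ occurs on the path only once.

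It follows by induction on $t\le p$ that a path in $H$ with $2^t$ vertices has at least $t+1$ colors. Indeed, deleting its least vertex removes one color and leaves a subpath with $2^{t-1}$ vertices. So $H$ has no path with $2^p$ vertices.

In a connected induced subgraph of $H$, every vertex is therefore joined to the least vertex by a path with fewer than $2^p$ vertices. Thus the least vertex has a color which occurs nowhere else in that subgraph.

Make the least vertex of each component of $H$ a root, delete it, and build its subtrees recursively from the remaining components. The colors along every branch are distinct, so the depth is at most $p$. Two adjacent vertices stay in one component until the smaller one is deleted, so the smaller one is an ancestor of the larger. This applies to $f_\gamma(v)$ and $v$ whenever they differ. The construction takes at most $p$ rounds of computing connected components. ∎

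*Proof of Theorem 11.* Use Fact 4 for the formulas in $\Phi$, and compute the protocol of Lemma 20.

For a leaf $\lambda$ labelled true and colors $\delta_1,\ldots,\delta_k$, the corresponding *cell* is the set of tuples $\bar a$ which reach $\lambda$ and satisfy $\chi(a_i)=\delta_i$ for all $i$. The cells are pairwise disjoint and their union is $\varphi(\mathcal A)$. Their number is polynomial in $c$. Running the protocol on a tuple and reading its colors finds its cell, or shows that it is not an answer, in time $O(D+k)$.

Fix a cell. Let $U_i$ be the set of vertices of color $\delta_i$ which give the required value at every announcement by the $i$-th entry on the path to $\lambda$. The cell consists of the tuples in $U_1\times\cdots\times U_k$ which satisfy at most $D$ conditions, each of the form $a_i\sim_\gamma a_j$ or its negation.

Let $\Gamma$ consist of $\delta_1,\ldots,\delta_k$ and the colors in these conditions. Then $|\Gamma|\le p$, and we take the forest from Lemma 21. If it is empty, so is the cell, and we omit it. Otherwise rename the colors in $\Gamma$ to elements of $[p]$, and label each node $v$ with:

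- its color;
- the set of indices $i$ with $v\in U_i$;
- the set of colors $\gamma\in\Gamma$ for which $f_\gamma(v)$ is defined.

These labels come from a fixed finite set. By Lemma 21, $a\sim_\gamma b$ holds exactly when $f_\gamma$ is defined at both $a$ and $b$ and they have a common ancestor of color $\gamma$. As the depth is at most $p$, this is a first-order property of the labelled forest. So the cell is defined in the forest by one of finitely many formulas, which form the set $\Psi$.

Apart from the uses of Facts 2 and 4, the construction takes time $O(c^en)$ and produces $O(c^e)$ forests, for some $e\ge1$ depending only on $\varphi$ and $\mathcal C$. For a nowhere dense class, apply Fact 2 with $\varepsilon/e$ in place of $\varepsilon$, so that $c^e=O(n^\varepsilon)$. For a class with bounded expansion, $c=O(1)$ and both facts take linear time. ∎
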